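\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\le}{\leqslant}
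\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}

\begin{document}

\title[Phase transitions in a random Tur\'an problem]{Phase transitions in the generalized Tur\'an problem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex\big(G(n,p),T,H\big)$ be the maximum number of copies of $T$ in an $H$-free subgraph of $G(n,p)$. Samotij and Shikhelman described its typical value for $2$-balanced $T$ and asked whether this value can undergo more than one phase transition as $p$ grows. We show that it can, and that for $T=K_m$ the largest possible number of phase transitions is exactly $\lceil m/2\rceil$.

This rests on a more explicit and more general form of their theorem, in which each phase is governed by a single partition of $E(H)$ that does not depend on $T$. Our upper bound holds for every $T$. It is tight for a class of graphs that includes all $2$-balanced and all edge-transitive graphs, but not for every $T$. With no assumption on $T$, we also locate the first phase transition and settle the case $m_2(H)>m_2(T)$.
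\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$, $T$, and $H$, let $\ex(G,T,H)$ be the maximum number of copies of $T$ in a subgraph of $G$ with no copy of $H$, and write $\ex(n,T,H)$ when $G=K_n$. The case $T=K_2$ is Tur\'an's problem, whose answer is given, up to $o(n^2)$, by the theorem of Erd\H{o}s and Stone~\cite{ESt}. General $T$ were first studied systematically by Alon and Shikhelman~\cite{ASh}.

We are interested in the case where the host graph is the binomial random graph $G(n,p)$. Recall that the \emph{$2$-density} $m_2(H)$ is the maximum of $(e_J-1)/(v_J-2)$ over all $J\subseteq H$ with at least two edges, and that $H$ is \emph{$2$-balanced} if $J=H$ attains it. We regard $K_2$ as $2$-balanced, with $m_2(K_2)=1/2$. Conlon and Gowers~\cite{CG} (under a balancedness assumption) and Schacht~\cite{Sc} proved that for $T=K_2$ there is a single threshold, at $p=n^{-1/m_2(H)}$. Below it, an $H$-free subgraph can keep almost all edges. Above it, the best proportion is asymptotically the same as in $K_n$.

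Alon, Kostochka, and Shikhelman~\cite{AKS} extended this to $T=K_m$ when $\chi(H)>m$ and $m_2(H)>m_2(K_m)$. They also found that the threshold can move when the last inequality fails. Samotij and Shikhelman~\cite{SS} then treated all $2$-balanced $T$. Their results may be summarized as follows.

\begin{theorem}[{\cite[Theorems 1.6 and 1.9]{SS}}]\label{thm:SS}
Let $T$ be $2$-balanced and let $p\gg n^{-v_T/e_T}$.
\begin{enumerate}
\item If $m_2(H)>m_2(T)$, then w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} an $H$-free subgraph of $G(n,p)$ can keep almost all copies of $T$ when $p\ll n^{-1/m_2(H)}$, whereas $\ex\big(G(n,p),T,H\big)=\big(\ex(n,T,H)+o(n^{v_T})\big)p^{e_T}$ when $p\gg n^{-1/m_2(H)}$.
\item If $m_2(H)\le m_2(T)$, then there is a finite list of coverings of $H$ by edge-disjoint copies of $T$, each with its own threshold, such that away from these thresholds w.h.p.
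\[
\ex\big(G(n,p),T,H\big)=\big(\ex^*(n,T,\F)+o(n^{v_T})\big)p^{e_T}.
\]
Here $\F$ consists of the listed coverings whose threshold is below $p$, and $\ex^*(n,T,\F)$ is the largest size of an $\F$-free collection of copies of $T$ in $K_n$.
\end{enumerate}
\end{theorem}

The theorem does not say how many of these thresholds actually change the answer. Whether there can be more than one was posed as the main open problem of that paper~\cite[Question~1.11]{SS}. Its authors also asked for a better understanding of the extremal problems $\ex^*(n,T,\F)$, already for complete $T$, and for results on graphs $T$ that are not $2$-balanced. More recently, Allen, B\"ottcher, Lada, and Mergoni Cecchelli~\cite{ABLM} transferred generalized Tur\'an results to $G(n,p)$ by a different method. That application concerns $p$ above the $2$-density thresholds of both graphs, where only the last phase is visible.

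We answer the first question and determine the exact maximum number of phase transitions for every complete graph $T$. To do so, we replace the families $\F$ by one canonical chain of partitions of $E(H)$, and we solve the resulting extremal problems in our examples. The same approach goes beyond $2$-balanced graphs. For completely arbitrary $T$, however, we do not determine all the intermediate values; see Section~\ref{sec:remarks}.

\subsection{Notation and definitions}

Throughout, $T$ and $H$ are fixed graphs without isolated vertices, with $e_T\ge1$ and $e_H\ge2$. We write $T(G)$ for the set of copies of $T$ in $G$ and $\N_T(G)$ for its size. Put
\begin{equation}\label{eq:Phi}
\Psi_J=n^{v_J}p^{e_J}\qquad\text{and}\qquad \Phi=\min\{\Psi_J: J\subseteq T,\ e_J\ge1\}.
\end{equation}
The condition $\Phi\gg1$ says that $p$ is above the threshold for the appearance of $T$.

\begin{definition}
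The graph $T$ is \emph{even} if, for all $n$ and all $p\in(0,1]$, every edge of $T$ lies in a subgraph that attains the minimum in~\eqref{eq:Phi}.
\end{definition}

A $2$-balanced graph is even, because the minimum is attained by $T$ or by a single edge~\cite[Lemma~3.7]{SS}. Every edge-transitive graph is even by symmetry. Two triangles sharing a vertex form an even graph of neither kind.

A \emph{partition} of a graph is a partition of its edge set into nonempty \emph{parts}, each viewed as a graph without isolated vertices. It is \emph{discrete} if every part is a single edge. For real $\tau$ and a family $\cP$ of graphs, let
\[
c_\tau(\cP)=\sum_{A\in\cP}(v_A-\tau),
\]
and call a partition \emph{$\tau$-optimal} if it minimizes $c_\tau$. The minimum of $c_\tau$ over the partitions of $H$ is a piecewise linear function of $\tau$. Let $\tau_1<\dots<\tau_k$ be its positive breakpoints, and set $\tau_0=0$ and $\tau_{k+1}=\infty$. On each interval $(\tau_i,\tau_{i+1})$ there is a unique optimal partition $\cP_i$, and each $\cP_i$ refines the previous one (Lemma~\ref{lem:principal}). We call $\cP_0,\dots,\cP_k$ the \emph{principal partitions} of $H$. They are an instance of Narayanan's principal sequence of partitions of a submodular function~\cite{Na}. The last one is discrete, and $\tau_k=2-1/m_2(H)$.

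A collection $\T\subseteq T(K_n)$ \emph{contains} a partition $\cP$ of $H$ if some embedding of $H$ in $K_n$ takes each part to a subgraph of a member of $\T$. Let $\ex(n,T,\cP)$ be the largest size of a collection that does not contain $\cP$, and let
\[
\pi_i=\lim_{n\to\infty}\frac{\ex(n,T,\cP_i)}{\N_T(K_n)}.
\]
The limit exists since the ratio is nonincreasing in $n$, by averaging. Note that $\pi_0\ge\dots\ge\pi_k$, that $\ex(n,T,\cP_k)=\ex(n,T,H)$, and that $\pi_i=1$ if some part of $\cP_i$ does not embed in $T$.

\subsection{Statement of the main theorems}

Our first theorem treats both cases of Theorem~\ref{thm:SS} at once.

\begin{theorem}\label{thm:main}
For all $T$ and $H$ and every $i\in\{0,\dots,k\}$, the following hold.
\begin{enumerate}
\item If $\Phi\gg n^{\tau_i}$, then w.h.p.
\[
\ex\big(G(n,p),T,H\big)\le(\pi_i+o(1))\,\N_T(K_n)p^{e_T}.
\]
\item If $1\ll\Phi\ll n^{\tau_{i+1}}$, and either $T$ is even or $i=k$, then w.h.p.
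\[
\ex\big(G(n,p),T,H\big)\ge(\pi_i-o(1))\,\N_T(K_n)p^{e_T}.
\]
\end{enumerate}
\end{theorem}

Thus, for even $T$, a \emph{phase transition} takes place at $\Phi=n^{\tau_i}$ precisely when $\pi_i<\pi_{i-1}$. Although $k$ depends on $H$, the number of transitions is bounded in terms of $T$ alone.

\begin{corollary}\label{cor:bounded}
If $T$ is even, then for every $H$ there are at most $(e_T-1)^2+1$ phase transitions.
\end{corollary}

For complete graphs we find the exact maximum. Given $m$, let
\[
\lambda_j=\frac{m!}{(m-j)!}\cdot\frac{(m-j)^{m-j}}{m^m},\qquad\text{so that}\qquad 1=\lambda_0>\lambda_1>\dots>\lambda_{m-1}=\frac{m!}{m^m}.
\]

\begin{theorem}\label{thm:cliques}
Let $T=K_m$, where $m\ge3$, and let $s=\lceil m/2\rceil-1$.
\begin{enumerate}
\item For every $H$ there are at most $\lceil m/2\rceil$ phase transitions. Each of them, except possibly the first, is at $\Phi=n^{2-(m-2)/(e-1)}$ for an integer $e$ with $\binom m2-s<e\le\binom m2$.
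\item There is a graph $H$ with $m_2(H)=m_2(K_m)$ that has exactly $\lceil m/2\rceil$ phase transitions. The distinct values of $\pi_i$ for this graph are $\lambda_0>\lambda_1>\dots>\lambda_s>\lambda_{m-1}$.
\end{enumerate}
\end{theorem}

In particular, the answer to~\cite[Question~1.11]{SS} is positive. For $m=3$ our graph $H$ has $87$ vertices. The largest proportion of the triangles of $G(n,p)$ in an $H$-free subgraph starts at $1-o(1)$, equals $4/9+o(1)$ for $n^{-8/15}\ll p\ll n^{-1/2}$, and equals $2/9+o(1)$ for $p\gg n^{-1/2}$. For $m\ge5$, the construction also gives multiple transitions with $m_2(H)<m_2(K_m)$.

Evenness cannot be dropped from Theorem~\ref{thm:main}(ii), as we show in Section~\ref{sec:remarks}. Nevertheless, the first transition can be located for every pair of graphs. Assume that $H\not\subseteq T$, as otherwise $\ex(G,T,H)=0$. A \emph{cover} is a set $F$ of at most $e_H$ copies of $T$, which may share edges, whose union $U(F)$ contains a copy of $H$. Define
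\[
d(F)=\max\left\{\frac{e_W-e_T}{v_W-v_T}: T'\in F,\ T'\subsetneq W\subseteq U(F)\right\}\qquad\text{and}\qquad d(T,H)=\min_F d(F),
\]
where a fraction with zero denominator is $\infty$. Attaching a separate copy of $T$ to each edge of $H$ shows that $d(T,H)$ is finite.

\begin{theorem}\label{thm:first}
Let $T$ and $H$ be arbitrary, with $H\not\subseteq T$, and let $\Phi\gg1$. Then w.h.p.
\[
\frac{\ex\big(G(n,p),T,H\big)}{\N_T(K_n)p^{e_T}}\quad
\begin{cases}
=1+o(1)&\text{if }p\ll n^{-1/d(T,H)},\\
\le1-1/e_H+o(1)&\text{if }p\gg n^{-1/d(T,H)}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:easy}
The conclusion of Theorem~\ref{thm:SS}(i) holds for all $T$ and $H$ with $m_2(H)>m_2(T)$, provided that $\Phi\gg1$.
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{sec:outline} sketches the arguments. Section~\ref{sec:tools} collects the standard tools and proves the facts we need about principal partitions and about coloring sparse hypergraphs. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} discusses what remains open.

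\section{Proof outline}\label{sec:outline}

For the upper bound in Theorem~\ref{thm:main}, we keep a random sample of slightly fewer than $\Phi$ copies of $T$. Whatever $T$ is, almost all sampled copies are edge-disjoint. Random sparsification was used for a similar purpose by Mousset, Nenadov, and Samotij~\cite{MNS}. We then follow~\cite{SS} in combining containers for collections of copies of $T$ with the inequalities of Janson and Harris. The required degree conditions hold because merging parts of $\cP_i$ does not lower $c_\tau$.

The lower bound uses the complementary fact that splitting a part does not lower $c_\tau$. After a few deletions, this forces each part of $\cP_i$, in any surviving copy of $H$, to lie inside one copy of $T$.

After the first transition, all parts are subgraphs of $T$, and a further transition can occur only when one of them splits. For $T=K_m$ and $\tau>2-2/m$, there are just $\lceil m/2\rceil-1$ moments at which this can happen, and we build a graph that uses all of them. If the first transition comes earlier, a coloring theorem shows that the value drops to zero at once.

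Theorem~\ref{thm:first} needs only first and second moments.

\section{Tools and preliminary results}\label{sec:tools}

\subsection{Containers and probabilistic inequalities}

We use the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST}, in the form given in~\cite[Theorem~3.1]{SS}. Here $\Delta_\ell(\HH)$ is the largest number of edges of $\HH$ that contain a given $\ell$-set.

\begin{theorem}\label{thm:containers}
For all $r$, $K$, and $\eps>0$ there is $C$ with the following property. Let $\HH$ be an $r$-uniform hypergraph and let $q\in(0,1)$ satisfy $\Delta_\ell(\HH)\le Kq^{\ell-1}e(\HH)/v(\HH)$ for all $\ell\in[r]$. Then there are a family $\cS$ of vertex sets of size at most $Cq\,v(\HH)$ and, for each $S\in\cS$, a vertex set $f(S)$ spanning at most $\eps e(\HH)$ edges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\cS$.
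\end{theorem}

We also need two inequalities for a random subset of a finite set whose elements are chosen independently; see~\cite[Chapter~2]{JLR}. Harris's inequality says that an increasing and a decreasing event are nonpositively correlated. Janson's inequality concerns the number $X$ of sets from a given list that lie in the random subset. It says that, for $t\ge0$,
\[
\Pr(X\le\E X-t)\le\exp\left(-\frac{t^2}{2(\E X+\Delta)}\right),
\]
where $\Delta$ is the expected number of ordered pairs of distinct intersecting sets from the list that both lie in the random subset.

Any two graphs satisfy $\Psi_{J\cup J'}\Psi_{J\cap J'}=\Psi_J\Psi_{J'}$. Hence, for a fixed graph $W$, the expected number of pairs formed by a copy of $T$ and a copy of $W$ in $G\sim G(n,p)$ that share an edge is
\begin{equation}\label{eq:overlap}
O(\Psi_T\Psi_W/\Phi).
\end{equation}
Taking $W=T$ and applying Chebyshev's inequality, we see that if $\Phi\gg1$, then for any given $\T\subseteq T(K_n)$, w.h.p.
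\begin{equation}\label{eq:conc}
|\T\cap T(G)|=|\T|p^{e_T}+o(\Psi_T).
\end{equation}

\subsection{Principal partitions}

A family $\cP$ of edge-disjoint graphs is \emph{$\tau$-sparse} if $v_{\bigcup\cQ}-\tau\ge c_\tau(\cQ)$ for every nonempty $\cQ\subseteq\cP$. A graph $A$ is \emph{$\tau$-rigid} if $c_\tau(\cQ)>v_A-\tau$ for every partition $\cQ$ of $A$ into at least two parts. Sparseness is preserved when $\tau$ increases, and rigidity when $\tau$ decreases.

Suppose that $J_1,\dots,J_r$ are edge-disjoint graphs whose union contains $A$, each sharing an edge with $A$. Let $B_j$ be the graph formed by the edges common to $A$ and $J_j$. Counting the vertices outside $A$ gives
\begin{equation}\label{eq:vertices}
v_{J_1\cup\dots\cup J_r}-\sum_jv_{J_j}\le v_A-\sum_jv_{B_j}.
\end{equation}
The next lemma is essentially a special case of the theory in~\cite{Na}. We include the short proof.

\begin{lemma}\label{lem:principal}
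For each $i$ there is a partition $\cP_i$ of $H$ that is $\tau$-optimal and $\tau$-sparse for all real $\tau\in[\tau_i,\tau_{i+1}]$. For $\tau\in(\tau_i,\tau_{i+1})$, it is the only $\tau$-optimal partition, and the only $\tau$-sparse partition with $\tau$-rigid parts. Moreover, $\cP_{i+1}$ refines $\cP_i$, the parts of $\cP_0$ are the components of $H$, the partition $\cP_k$ is discrete, and $\tau_k=2-1/m_2(H)$.
\end{lemma}

\begin{proof}
The minimum of $c_\tau$ is affine on $[\tau_i,\tau_{i+1}]$, so a partition that is optimal at an interior point is optimal on the whole interval. It is sparse there, since merging parts cannot lower $c_\tau$. Splitting a part cannot lower $c_\tau$ either. The change caused by a split is strictly decreasing in $\tau$, so the parts are rigid at interior points.

By~\eqref{eq:vertices}, a $\tau$-rigid graph contained in the union of a $\tau$-sparse family lies in one member of the family. Hence any two $\tau$-sparse partitions with $\tau$-rigid parts coincide. This gives both uniqueness statements. The parts of $\cP_{i+1}$ are $\tau$-rigid for $\tau\in(\tau_i,\tau_{i+1})$, so the same fact shows that $\cP_{i+1}$ refines $\cP_i$.

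For $0<\tau<1$, connected graphs are $\tau$-rigid and the family of components is $\tau$-sparse. Finally, single edges are always rigid, and the discrete partition is $\tau$-sparse if and only if $\tau\ge2-1/m_2(H)$.
\end{proof}

For each $l\in[k]$, some part $A$ of $\cP_{l-1}$ splits into parts $B_1,\dots,B_r$ of $\cP_l$, where $r\ge2$. Both partitions of $H$ are $\tau_l$-optimal. Therefore $\{A\}$ and $\{B_1,\dots,B_r\}$ are both $\tau_l$-optimal partitions of $A$, and
\begin{equation}\label{eq:split}
(r-1)\tau_l=v_{B_1}+\dots+v_{B_r}-v_A.
\end{equation}

\begin{lemma}\label{lem:small}
Let $2-2/m<\tau<2$ and let $A\subseteq K_m$. If a $\tau$-optimal partition of $A$ is not discrete, then it equals $\{A\}$ and $v_A=m$.
\end{lemma}

\begin{proof}
Let $B$ be a part with at least two edges. Optimality gives $v_B-\tau\le e_B(2-\tau)$, so
\[
\frac{v_B+1}2\ge\frac{e_B-1}{v_B-2}\ge\frac1{2-\tau}>\frac m2.
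\]
Thus $v_B=m$. Any other part would share at least two vertices with $B$, and merging the two would lower $c_\tau$.
\end{proof}

\subsection{Supersaturation and Lagrangians}

Suppose that every part of $\cP_i$ embeds in $T$. An \emph{expansion} of $\cP_i$ is obtained from a copy of $H$ by extending each part $A$ to a copy $T_A$ of $T$, using $v_T-v_A$ new vertices that serve no other part. Since $\cP_i$ is $\tau_i$-sparse and $\tau_i<2$, two parts share at most one vertex, so the $T_A$ are distinct. Every expansion has $u=v_H+\sum_A(v_T-v_A)$ vertices. The following lemma extends~\cite[Lemma~3.5]{SS}.

\begin{lemma}\label{lem:supersat}
For every $\delta>0$, each $\T\subseteq T(K_n)$ with $|\T|\ge(\pi_i+\delta)\N_T(K_n)$ contains $\Omega(n^u)$ expansions of $\cP_i$.
\end{lemma}

\begin{proof}
We first find one expansion, assuming only that $|\T|\ge(\pi_i+\delta/2)\N_T(K_n)$ and that $n\ge n_0(\delta)$. Fix a large constant $K$. Call a copy of a part $A$ \emph{poor} if it lies in at most $Kn^{v_T-v_A-1}$ members of $\T$. Only $O(n^{v_T-1})$ members contain a poor copy of a part, so the remaining members contain $\cP_i$. We obtain a copy of $H$ none of whose parts is poor. Its parts can be extended greedily, because only $O(n^{v_T-v_A-1})$ copies of $T$ contain a given copy of $A$ and a given further vertex.

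Under the assumption of the lemma, averaging shows that at least a $\delta/2$ proportion of the $n_0$-subsets of $[n]$ span an expansion. Each expansion lies in $O(n^{n_0-u})$ such subsets.
\end{proof}

When $T=K_m$, collections of copies of $T$ are $m$-uniform hypergraphs, and $\pi_i$ is at most the Tur\'an density of the expansion of $\cP_i$. For an $m$-uniform hypergraph $P$, let $L(P)$ be the maximum of $m!\sum_{E\in P}\prod_{v\in E}x_v$ over all probability vectors $x$. We say that $P$ \emph{covers pairs} if every two of its vertices lie in a common edge. The next lemma is the standard Lagrangian method of Frankl and R\"odl and of Sidorenko; see~\cite[Section~3]{Ke}.

\begin{lemma}\label{lem:lagrangian}
Let $\lambda\ge0$. If an $m$-uniform hypergraph has a homomorphism to every $P$ that covers pairs and satisfies $L(P)>\lambda$, then its Tur\'an density is at most $\lambda$.
\end{lemma}

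\subsection{Coloring sparse hypergraphs}

Fix $m\ge3$. In this subsection, hypergraphs have edges of sizes between $2$ and $m$, possibly repeated. A \emph{coloring} uses $m$ colors and gives distinct colors to the vertices of each edge. The \emph{weight} of an edge $E$ and the \emph{potential} of a vertex set $R$ are
\[
w(E)=m(|E|-2)+2\qquad\text{and}\qquad\rho(R)=m|R|-\sum_{E\subseteq R}w(E).
\]
A hypergraph is \emph{admissible} if $\rho(R)\ge m-1$ for every nonempty $R$.

\begin{proposition}\label{prop:color}
Every admissible hypergraph has a coloring.
\end{proposition}

We use the potential method of Kostochka and Yancey~\cite{KY}. Our potential differs from theirs in that an edge of size $m$ weighs less than its $\binom m2$ pairs. Claim~\ref{claim:gap}, including the choice of the auxiliary pairs, adapts the corresponding step of their proof.

\begin{proof}
Two operations preserve admissibility. The first deletes a vertex $v$, removing it from all edges and discarding those that become singletons. Indeed, a set $R$ containing a shrunken edge has new potential at least $\rho(R\cup\{v\})$. The second replaces an edge $E$ with $|E|<m$ by all its pairs. Indeed, if $j=|R\cap E|\ge2$, then $j(j-1)\le m(j-2)+2$, so the new potential of $R$ is at least $\rho(R\cup E)$.

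Take a counterexample $\GG$ whose vertex set $V$ is as small as possible. By the second operation we may assume that every edge is a pair or is \emph{large}, meaning of size $m$. Subject to this, let $\GG$ have as few edges as possible. Then no edge contains another. Call two vertices \emph{adjacent} if they lie in a common edge. The resulting graph is not $m$-colorable but, by the first operation, all its proper induced subgraphs are. It therefore has minimum degree at least $m$ and, by a theorem of Dirac~\cite{Di}, it is $m$-edge-connected.

\begin{claim}\label{claim:gap}
If $R\subsetneq V$ contains two nonadjacent vertices, then $\rho(R)\ge2m-1$.
\end{claim}

\begin{proof}
Choose such an $R$ with the least potential, and suppose that $\rho(R)\le2m-2$.

Suppose first that a large edge $E$ meets $R$ in $j$ vertices, where $2\le j<m$. Then $\rho(R\cup E)\le\rho(R)-m(j-2)-2$, so $R\cup E=V$ by the choice of $R$. Each vertex of $E\setminus R$ lies in another edge. These other edges have total weight at least $2(m-j)$, since they include a large edge or $m-j$ distinct pairs. Hence
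\[
\rho(V)\le2m-2-m(j-2)-2-2(m-j)\le0,
\]
a contradiction. So every edge not contained in $R$ meets $R$ in at most one vertex. Also $|R|\ge m$, since otherwise $\rho(R)\ge m|R|-|R|(|R|-1)+2\ge2m$. If $|R|=m$, then $R$ is not an edge, so it contains at least two edges.

For $y\in R$, let $b(y)$ be the number of neighbors of $y$ outside $R$, and let $R_*=\{y\in R:b(y)>0\}$. Put $i=\lfloor(\rho(R)-m+1)/2\rfloor$. Then $\sum_{y\in R}b(y)\ge m>2i$. We choose at most $i$ auxiliary pairs in $R_*$ so that
\begin{equation}\label{eq:aux}
\sum_{y\in R\setminus M}b(y)\ge i\quad\text{whenever $M\subseteq R_*$, $|M|\ge2$, and $M$ contains no auxiliary pair.}
\end{equation}
If some $y\in R_*$ has $b(y)\ge i$, pair it with $\min\{i,|R_*|-1\}$ other vertices of $R_*$. Otherwise, list each $y$ in $b(y)$ consecutive positions and pair the entries in positions $t$ and $t+i$, for each $t\in[i]$. In both cases~\eqref{eq:aux} holds.

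Add to $\GG[R]$ the auxiliary pairs whose vertices are not already adjacent. A set containing an added pair has new potential at least $\rho(R)-2i\ge m-1$. By the minimality of $\GG$, the resulting hypergraph has a coloring $c$.

Form $\GG'$ by replacing $R$, and all edges inside it, with one large edge $X=\{x_1,\dots,x_m\}$. In every other edge, replace $y\in R$ by $x_{c(y)}$. A coloring of $\GG'$ would give one of $\GG$. Moreover, $\GG'$ has fewer vertices than $\GG$, or equally many vertices and fewer edges. Thus its potential $\rho'$ satisfies $\rho'(S)\le m-2$ for some nonempty $S$, which must meet $X$. For $S^*=(S\setminus X)\cup R$ we have
\begin{equation}\label{eq:uncontract}
\rho(S^*)\le\rho(R)+\rho'(S)-\rho'(S\cap X).
\end{equation}
If $|S\cap X|\ge2$, then $\rho'(S\cap X)\ge2m-2$ and $\rho(S^*)\le m-2$, which is impossible. So we may assume that $S\cap X=\{x_1\}$. Then $\rho(S^*)\le\rho(R)-2$, and hence $S^*=V$.

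Let $M=R_*\cap c^{-1}(1)$. If $|M|\le1$, replace $x_1$ in $S$ by the vertex of $M$, or by any vertex of $R$ if $M$ is empty. This gives a set of potential at most $m-2$ in $\GG$, which is impossible. Thus~\eqref{eq:aux} applies to $M$. Since $w(E)\ge2(|E|-1)$, the edges leaving $R$ at vertices outside $M$ have total weight at least $2i$. They were not counted in~\eqref{eq:uncontract}, so $\rho(V)\le\rho(R)-2-2i\le m-2$, a contradiction.
\end{proof}

Let $d_y$ and $\ell_y$ be the numbers of pairs and of large edges that contain a vertex $y$. Give $y$ the charge $d_y+\ell_y(m-2+2/m)-m$. The charges sum to $-\rho(V)<0$, and vertices with $\ell_y=0$ have nonnegative charge. Let every other vertex divide its charge equally among its large edges. Then some large edge $Q$ receives a negative total.

Let $Z=\{y\in Q:\ell_y\ge2\}$. A vertex of $Z$ sends at least $(m-2)^2/(2m)$ to $Q$. A vertex $y\in Q\setminus Z$ has $d_y\ge1$ and sends $d_y-2+2/m\ge-(m-2)/m$. Hence $|Z|\le1$, and $D=\sum_{y\in Q\setminus Z}d_y$ satisfies
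\begin{equation}\label{eq:light}
D<2m-2\quad\text{if }Z=\emptyset,\qquad\qquad D<3m/2-2\quad\text{if }|Z|=1.
\end{equation}
In particular, some $u\in Q\setminus Z$ lies in exactly one pair $\{u,a\}$, where $a\notin Q$.

If $a$ were adjacent to all of $Q$, then $V=Q\cup\{a\}$ by criticality. As $|Z|\le1$, there would be no other large edge, and we would have $\rho(V)=m-2$. So we may choose $a'\in Q$ not adjacent to $a$, taking $a'\in Z$ if possible. Let $Y=Q\setminus(Z\cup\{a'\})$ and note that $u\in Y$.

Delete $Y$ and all edges that meet it, and identify $a$ with $a'$. The identification lowers potentials by $m$, so the result is admissible by Claim~\ref{claim:gap}. It therefore has a coloring. If $Z$ has a vertex other than $a'$, that vertex is adjacent to $a$ through an edge avoiding $Y$. Thus the vertices of $Q\setminus Y$ get distinct colors, and $|Y|$ colors remain for $Y$. At most $d_y$ of these are forbidden at $y\in Y$, and none is forbidden at $u$.

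The coloring does not extend to $\GG$. By Hall's theorem, there are $t$ vertices of $Y\setminus\{u\}$ that have $|Y|-t+1$ common forbidden colors, for some $1\le t\le|Y|-1$. Therefore
\[
\sum_{y\in Y}d_y\ge t(|Y|-t+1)+|Y|-t\ge2|Y|-1\ge3.
\]
Adding $d_{a'}\ge1$ when $a'\notin Z$, we obtain $D\ge2m-2$ if $Z=\emptyset$, and $D\ge\max\{2m-4,3\}\ge3m/2-2$ otherwise. This contradicts~\eqref{eq:light}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:cliques}, and~\ref{thm:first}}\label{sec:proofs}

Throughout this section, $G\sim G(n,p)$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (i)]
Write $\tau=\tau_i$ and fix $\delta>0$. If some part of $\cP_i$ does not embed in $T$, then $\pi_i=1$ and~\eqref{eq:conc} suffices. If $H\subseteq T$, there is nothing to prove. We may thus assume that $\cP_i$ has at least two parts and that all of them embed in $T$.

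Let $\HH$ be the $|\cP_i|$-uniform hypergraph on $T(K_n)$ whose edges are the expansions of $\cP_i$. Then $v(\HH)=\Theta(n^{v_T})$ and $e(\HH)=\Theta(n^u)$. By sparseness, the members of an expansion that correspond to a set $\cQ$ of $\ell$ parts span
\[
v_{\bigcup\cQ}+\sum_{A\in\cQ}(v_T-v_A)\ge v_T+(\ell-1)(v_T-\tau)
\]
vertices. Hence $\Delta_\ell(\HH)=O\big(q^{\ell-1}e(\HH)/v(\HH)\big)$ for $q=n^{\tau-v_T}$. Apply Theorem~\ref{thm:containers} with a sufficiently small $\eps$. By Lemma~\ref{lem:supersat}, every $S\in\cS$ satisfies
\[
|S|\le Cn^\tau\qquad\text{and}\qquad|f(S)|\le(\pi_i+\delta)\N_T(K_n).
\]

Let $M=(\Phi n^\tau)^{1/2}$, so that $n^\tau\ll M\ll\Phi$. Put $\theta=M/\Psi_T=o(1)$ and $\gamma=\theta p^{e_T}=Mn^{-v_T}$. Let $\cR$ contain each element of $T(K_n)$ with probability $\theta$, independently of the others and of $G$, and let $\cX=\cR\cap T(G)$. By~\eqref{eq:overlap}, the expected number of ordered pairs of distinct members of $\cX$ that share an edge is
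\[
\Delta=O(\theta^2\Psi_T^2/\Phi)=o(M).
\]
Consequently, w.h.p.\ $|\cX|=\gamma\N_T(K_n)+o(M)$ and only $o(M)$ members of $\cX$ share an edge with another member.

Let $G_0$ be an $H$-free subgraph of $G$ with the most copies of $T$, chosen as a function of $G$ alone. Given $G$, the variable $|\cR\cap T(G_0)|$ is binomial, so
\[
\E\Big[\big(|\cR\cap T(G_0)|-\theta\N_T(G_0)\big)^2\Big]\le\theta\,\E\N_T(G)\le M.
\]
Hence w.h.p.\ there is a set $I\subseteq\cR\cap T(G_0)$ of pairwise edge-disjoint copies with $|I|\ge\theta\N_T(G_0)-o(M)$. It is independent in $\HH$, because $G_0$ is $H$-free. Thus $S\subseteq I\subseteq S\cup f(S)$ for some $S$ in the family $\cS'$ of those members of $\cS$ that consist of pairwise edge-disjoint copies.

For $S\in\cS'$, let $\cA_S$ be the event that
\[
|\cX\setminus f(S)|\le\gamma\big(\N_T(K_n)-|f(S)|\big)-\delta M.
\]
View $(G,\cR)$ as a random subset of the disjoint union of $E(K_n)$ and $T(K_n)$. Janson's inequality gives $\Pr(\cA_S)\le e^{-\delta^2M/3}$. The event $\cA_S$ is decreasing, while the event $S\subseteq\cX$ is increasing and has probability $\gamma^{|S|}$. By Harris's inequality, the probability that both occur for some $S\in\cS'$ is at most
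\[
e^{-\delta^2M/3}\sum_{t\le Cn^\tau}\frac{M^t}{t!}\le e^{-\delta^2M/3}\left(\frac{eM}{Cn^\tau}\right)^{Cn^\tau}=e^{-\delta^2M/3+o(M)}=o(1).
\]
So w.h.p.
\[
|I|\le|S|+|\cX|-|\cX\setminus f(S)|\le\gamma(\pi_i+\delta)\N_T(K_n)+\delta M+o(M).
\]
Dividing by $\theta$ gives $\N_T(G_0)\le\pi_i\N_T(K_n)p^{e_T}+3\delta\Psi_T$. As $\delta$ was arbitrary, this proves part~(i).
\end{proof}

\begin{proof}[Proof of part (ii)]
Fix a collection $\T$ of $\ex(n,T,\cP_i)$ copies of $T$ that does not contain $\cP_i$. If $i=k$, its union is $H$-free and~\eqref{eq:conc} suffices. Assume that $i<k$ and that $T$ is even. It is enough to show that every subsequence of values of $n$ has a further subsequence along which the assertion holds.

Call a subgraph $J\subseteq T$ with at least one edge a \emph{core} if $\Psi_J=O(\Phi)$, while $\Psi_{J'}\gg\Phi$ for every proper subgraph $J'$ of $J$ with at least one edge.

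\begin{claim}
After passing to a subsequence, every edge of $T$ lies in a core.
\end{claim}

\begin{proof}
As $n^{-2}\ll p\le1$, we may assume that $p=n^{-\alpha+o(1)}$ for a constant $\alpha$, and that $n^\alpha p$ either tends to zero or is bounded away from zero. Let $\cJ$ be the family of subgraphs that minimize $v_J-\alpha e_J$ among those with at least one edge. Subgraphs outside $\cJ$ have $\Psi_J\gg\Phi$, and on $\cJ$ the quantity $\Psi_J$ is proportional to $(n^\alpha p)^{e_J}$. Thus the members of $\cJ$ with the most edges are cores in the first case, and those with the fewest edges are cores in the second. If $\alpha>0$, these two classes are the minimizers at $\alpha+\eta$ and $\alpha-\eta$, respectively, for small $\eta>0$. Each of them covers $E(T)$, by evenness. If $\alpha=0$, then $\cJ$ consists of the single edges.
\end{proof}

Call a graph $W$ with at least one edge and at most $e_Hv_T$ vertices \emph{rare} if $\Psi_W\ll\Phi$. Delete from $\T\cap T(G)$ every member that shares an edge with a rare subgraph of $G$, and let $G_0$ be the union of the remaining members. Then $G_0$ has no rare subgraph. By~\eqref{eq:overlap} and~\eqref{eq:conc}, w.h.p.\ $\N_T(G_0)\ge|\T|p^{e_T}-o(\Psi_T)$. It remains to check that $G_0$ is $H$-free.

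Suppose that $G_0$ contains a copy of $H$, and let $A$ be a part of $\cP_i$ in this copy. Cover $E(A)$ by distinct cores $J_1,\dots,J_r$ of remaining members, each sharing an edge with $A$. If two of these cores, $J$ and $J'$, had a common edge, then $J\cap J'$ would be a proper subgraph of one of them. We would get $\Psi_{J\cup J'}=\Psi_J\Psi_{J'}/\Psi_{J\cap J'}\ll\Phi$, and $J\cup J'$ would be rare. So the cores are edge-disjoint, and they induce a partition $B_1,\dots,B_r$ of $A$.

Since $\cP_i$ is $\tau_{i+1}$-optimal, $\sum_jv_{B_j}-v_A\ge(r-1)\tau_{i+1}$. Now~\eqref{eq:vertices} gives
\[
\Psi_{J_1\cup\dots\cup J_r}\le n^{-(r-1)\tau_{i+1}}\prod_j\Psi_{J_j}=O\Big(\Phi\cdot\big(\Phi/n^{\tau_{i+1}}\big)^{r-1}\Big).
\]
The union is not rare, so $r=1$. Thus every part lies in a member of $\T$, contrary to the choice of $\T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
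Let the first transition be at $\tau_i$. Then $\pi_i<1$, so all parts of $\cP_i$, and of all later partitions, embed in $T$. By~\eqref{eq:split}, each $\tau_l$ with $l>i$ is a fraction in $(0,2)$ with denominator at most $e_T-1$. There are at most $\sum_{b=1}^{e_T-1}(2b-1)=(e_T-1)^2$ such fractions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cliques}}

\begin{proof}[Proof of part (i)]
Let the first transition be at $\tau_i$. All parts of $\cP_i$ then have at most $m$ vertices.

\smallskip\noindent\emph{Case 1: $\tau_i\le2-2/m$.}
The partition $\cP_i$ is $\tau$-sparse for $\tau=2-2/m$. Consider the hypergraph whose edges are the vertex sets of its parts. Its weights are $w(E)=m(|E|-\tau)$, so sparseness gives $\rho(R)\ge m\tau=2m-2$ for every set $R$ that contains an edge. Every other nonempty set has potential at least $m$. By Proposition~\ref{prop:color}, the hypergraph has a coloring, and hence the expansion of $\cP_i$ has a homomorphism to a single edge. Lemma~\ref{lem:lagrangian} gives $\pi_i=0$, so there is no further transition.

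\smallskip\noindent\emph{Case 2: $\tau_i>2-2/m$.}
Let $l>i$, and let $A\subseteq K_m$ be a part of $\cP_{l-1}$ that splits in $\cP_l$. Both $\{A\}$ and this splitting are $\tau_l$-optimal. By Lemma~\ref{lem:small}, $v_A=m$ and $A$ splits into single edges. Now~\eqref{eq:split} reads $2-\tau_l=(m-2)/(e_A-1)$. This is less than $2/m$, so $\binom m2-e_A<(m-2)/2$, that is, $\binom m2-e_A\in\{0,\dots,s-1\}$. There are therefore at most $s$ further transitions, at the stated locations.
\end{proof}

\begin{proof}[Proof of part (ii)]
The construction is in the spirit of Tutte's graphs of large chromatic number~\cite{De} and of the augmented trees of~\cite{AKRWZ}. For $j\in[s]$, let $Q_j$ be $K_m$ with $s-j$ edges removed. We build a graph $H_j$ from vertex-disjoint copies of $Q_j$, called \emph{blocks}, and further edges, called \emph{links}.
\begin{itemize}[itemsep=3pt]
\item Take $m-1$ \emph{top} blocks and label the vertices of each by $[m]$. A sequence $t\in[m]^{m-1}$ selects one vertex from each top block.
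\item For every $t$ other than the constant sequences $(a,\dots,a)$ with $a<j$, add a \emph{middle} block $M_t$. Link one of its vertices, $z_t$, to the first vertex selected by $t$.
\item For each such $t$ and each $y\in V(M_t)\setminus\{z_t\}$, add a \emph{leaf} block $L_{t,y}$. Link its $m$ vertices, by a perfect matching, to $y$ and the $m-1$ vertices selected by $t$.
\end{itemize}
Let $H$ be the disjoint union of $H_1,\dots,H_s$.

\begin{claim}\label{claim:transversals}
The graph $H_j$ does not have $j$ disjoint independent sets that each meet every block.
\end{claim}

\begin{proof}
Such sets would select $j$ distinct sequences, of which at most $j-1$ were omitted. So one of the sets contains the vertices selected by some $t$ for which $M_t$ exists. This set contains a vertex $y$ of $M_t$, and $y\ne z_t$ by independence. But then it cannot meet $L_{t,y}$.
\end{proof}

Put $\kappa=m+1/m$, and define
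\[
\sigma_0=2-\frac2\kappa\qquad\text{and}\qquad\sigma_j=2-\frac{m-2}{e_{Q_j}-1}\quad\text{for }j\in[s].
\]
Since $2(s-j)\le m-3$, we have $2/(2-\sigma_j)=m+1-2(s-j)/(m-2)>\kappa$ for $j\in[s]$. Thus
\[
2-\frac2m<\sigma_0<\sigma_1<\dots<\sigma_s=2-\frac2{m+1}.
\]

\begin{claim}\label{claim:sparse}
The partition of $H$ into blocks and single links is $\sigma_0$-sparse.
\end{claim}

\begin{proof}
It suffices to consider a nonempty family $\cQ$ of blocks and links in one $H_j$. Let $S$ be the vertex set of its union. Order the blocks with the top blocks first and the leaves last, and assign each link to the later of its two blocks. For a block $B$ with $b=|S\cap V(B)|$, define
\[
g(B)=-2\cdot\#\{\text{links of $\cQ$ assigned to }B\}+
\begin{cases}2\kappa-2&\text{if }B\in\cQ,\\ \kappa b&\text{if }B\notin\cQ.\end{cases}
\]
Then $\sum_Bg(B)=\kappa\big(|S|-c_{\sigma_0}(\cQ)\big)$, and we must show that this is at least $\kappa\sigma_0=2\kappa-2$.

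Call a leaf \emph{full} if it belongs to $\cQ$ together with all its $m$ links. A full leaf has $g=-2(m-1)/m$, and every other block has $g\ge0$. A middle block is linked to at most $\min\{b,m-1\}$ full leaves. It has $g\ge\kappa-2=(m-1)^2/m$ if $b=1$, and $g\ge2\kappa-4=2(m-1)^2/m$ if $b\ge2$. So each middle block, taken together with its leaves, contributes a nonnegative amount. If $S$ contains at least two top vertices, then the top blocks contribute at least $2\kappa-2$, and we are done.

Otherwise no leaf is full, so all terms are nonnegative. If the first block that meets $S$ has $b\ge2$, it contributes at least $2\kappa-2$. If it has $b=1$, it contributes $\kappa$. In that case at most one link of $\cQ$ is assigned to the second block that meets $S$, and this block contributes at least $\kappa-2$.
\end{proof}

Let $\sigma_0<\tau<2$. By Lemma~\ref{lem:small}, the unique $\tau$-optimal partition of $Q_j$ is $\{Q_j\}$ if $\tau<\sigma_j$, and is discrete if $\tau>\sigma_j$. By Claim~\ref{claim:sparse} and Lemma~\ref{lem:principal}, the blocks and links form the principal partition of $H$ on $(\sigma_0,\sigma_1)$. Later principal partitions refine this one and are optimal on each block. Hence, on $(\sigma_{j-1},\sigma_j)$, the principal partition consists of the blocks of $H_j,\dots,H_s$ and of single edges. For $\tau>\sigma_s$ it is discrete. In particular, $\tau_k=\sigma_s$, which means that $m_2(H)=(m+1)/2=m_2(K_m)$.

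\begin{claim}\label{claim:value}
If $j\in[s]$ and $\cP_i$ is the principal partition on $(\sigma_{j-1},\sigma_j)$, then $\pi_i=\lambda_j$.
\end{claim}

\begin{proof}
Take $j$ disjoint subsets of $[n]$ of size $\lfloor n/m\rfloor$, and consider all $m$-sets with exactly one vertex in each of them. This collection has density $\lambda_j+o(1)$. If it contained $\cP_i$, the $j$ subsets would contradict Claim~\ref{claim:transversals}. So $\pi_i\ge\lambda_j$.

For the converse, let $P$ cover pairs and satisfy $L(P)>\lambda_j$. Since $\lambda_j>m!/m^m$, it has at least $m+1$ vertices. At most $j-1$ vertices lie in all edges of $P$, as otherwise the AM--GM inequality would give
\[
L(P)\le\max_{0\le x\le1}m!\left(\frac xj\right)^j\frac{(1-x)^{m-j}}{(m-j)!}=\lambda_j.
\]
Label one edge of $P$ by $[m]$ so that all such vertices have labels less than $j$. We map $V(H)$ to $V(P)$ so that each block of $H_j,\dots,H_s$ goes onto an edge and adjacent vertices have distinct images. As $P$ covers pairs, such a map extends to a homomorphism from the expansion of $\cP_i$. Lemma~\ref{lem:lagrangian} then gives $\pi_i\le\lambda_j$.

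In the order top, middle, leaf, every vertex of $H$ has at most $m$ earlier neighbors. So $\chi(H)\le m+1$, which takes care of $H_1,\dots,H_{j-1}$. In each of $H_j,\dots,H_s$, map the top blocks onto $[m]$ by their labels, and map each $M_t$ onto $[m]$ so that $z_t$ does not go to $t_1$.

Now consider a leaf $L_{t,y}$. If its $m$ outside neighbors do not all have the same image, Hall's theorem gives a suitable bijection from the leaf to $[m]$. If they all have image $a$, then $t=(a,\dots,a)$, so $a\ge j$. Some edge of $P$ therefore avoids $a$, and we map the leaf onto that edge.
\end{proof}

The components of $H$ have more than $m$ vertices, so $\pi_0=1$. The blocks of $H_s$ are copies of $K_m$, so Claim~\ref{claim:transversals} rules out a proper $m$-coloring. Thus $\chi(H)=m+1$, and $\pi_k=m!/m^m=\lambda_{m-1}$ by the Erd\H{o}s--Stone theorem for cliques; see~\cite{ASh} or~\cite[Theorem~1.3]{SS}. As $s\le m-2$, we have found $s+2$ distinct values of $\pi_i$. By part~(i), there are no others.
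\end{proof}

For $m=3$ we have $\sigma_0=7/5$ and $\sigma_1=3/2$, which gives the ranges quoted in the introduction. For $m\ge5$, omitting $H_s$ leaves a graph with $\tau_k=\sigma_{s-1}$, and so with $2$-density less than $m_2(K_m)$. The same proof gives it the values $\lambda_0,\dots,\lambda_{s-1}$ and a last value of at most $\lambda_{m-1}$, hence at least $s\ge2$ transitions.

\subsection{Proof of Theorem~\ref{thm:first}}

The first assertion follows from~\eqref{eq:conc} and the next lemma, applied with $\alpha=1/d(T,H)$ and $\T=T(K_n)$.

\begin{lemma}\label{lem:lower}
Let $\alpha>0$, let $p\ll n^{-\alpha}$, and let $\Phi\gg1$. If $\T\subseteq T(K_n)$ contains no cover $F$ with $d(F)<1/\alpha$, then w.h.p.\ $\ex(G,T,H)\ge|\T|p^{e_T}-o(\Psi_T)$.
\end{lemma}

\begin{proof}
Delete from $\T\cap T(G)$ every member that lies in a subgraph $W$ of $G$ with $v_W\le e_Hv_T$, $e_W>e_T$, and $\alpha(e_W-e_T)\ge v_W-v_T$. Each such $W$ has $\Psi_W/\Psi_T\le(n^\alpha p)^{e_W-e_T}=o(1)$, so w.h.p.\ only $o(\Psi_T)$ members are deleted. Every cover in $\T\cap T(G)$ loses a member, so the union of the remaining members is $H$-free. Now apply~\eqref{eq:conc}.
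\end{proof}

\begin{proof}[Proof of the second assertion]
Let $F$ be a cover with $d(F)=d(T,H)$ and let $U=U(F)$. Whenever $T'\in F$ and $T'\subsetneq W\subseteq U$, we have $v_W>v_T$ and
\[
\Psi_W/\Psi_T\ge\big(np^{d(F)}\big)^{v_W-v_T}\to\infty.
\]
Fix $T'\in F$. For an injection $\varphi\colon V(T')\to[n]$, let $I_\varphi$ indicate that $\varphi$ embeds $T'$ in $G$, and let $X_\varphi$ count the embeddings of $U$ in $G$ that extend $\varphi$. Given $I_\varphi=1$, the variable $X_\varphi$ has mean
\[
D=\frac{(n-v_T)!}{(n-v_U)!}\,p^{e_U-e_T}.
\]
Grouping pairs of extensions by their intersection $W$ shows that its conditional variance is $O\big(D^2\sum_W\Psi_T/\Psi_W\big)=o(D^2)$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:regular}
\sum_\varphi|X_\varphi-DI_\varphi|=o(D\Psi_T)\qquad\text{for every }T'\in F.
\end{equation}

Let $N$ be the number of embeddings of $T$ in $G$, so that w.h.p.\ $N=(1+o(1))\Psi_T$. By~\eqref{eq:regular}, there are $(1+o(1))DN$ embeddings of $U$. Suppose that an $H$-free subgraph of $G$ misses $\xi N$ embeddings of $T$. Each embedding of $U$ extends a missed embedding of some $T'\in F$. Using~\eqref{eq:regular} again, we obtain $(1-o(1))DN\le|F|\xi DN$. Hence $\xi\ge1/e_H-o(1)$.
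\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:easy}]
If $p\gg n^{-1/m_2(H)}$, then $\Phi=n^2p\gg n^{\tau_k}$, and Theorem~\ref{thm:main} applies with $i=k$. For the other range, it suffices by Theorem~\ref{thm:first} to show that $d(F)\ge m_2(H)$ for every cover $F$.

In a copy of $H$ in $U(F)$, take a subgraph $H'$ that attains $m_2(H)$. Let $T'\in F$ share an edge with $H'$, and put $J=T'\cap H'$ and $W=T'\cup H'$. As $m_2(T)<m_2(H)$, we have $W\ne T'$. Since $e_J-1\le m_2(H)(v_J-2)$,
\[
e_W-e_T=e_{H'}-e_J\ge m_2(H)(v_{H'}-v_J)=m_2(H)(v_W-v_T).\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

Theorem~\ref{thm:main}(ii) fails for some graphs that are not even. Let $T$ be a triangle with a pendant edge and let $H=C_4$. The only positive breakpoint of $C_4$ is $4/3$, and $\pi_0=1$. For $n^{-2/3}\ll p\ll n^{-5/9}$ we have $1\ll\Phi\le n^3p^3\ll n^{4/3}$. However, four copies of $T$ whose pendant edges form a $C_4$, and whose triangles are vertex-disjoint, make a cover $F$ with $d(F)=3/2$. By Theorem~\ref{thm:first}, in this range w.h.p.\ every $C_4$-free subgraph keeps at most a $3/4+o(1)$ proportion of the copies of $T$.

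For arbitrary $T$, we expect Lemma~\ref{lem:lower} to give the right answer.

\begin{question}
Let $H\not\subseteq T$ and let $p=n^{-\alpha}$, where $\alpha>0$ is fixed, $\Phi\gg1$, and no cover has $d(F)=1/\alpha$. Let $\T\subseteq T(K_n)$ be a largest collection containing no cover with $d(F)<1/\alpha$. Is it true that w.h.p.\ $\ex\big(G(n,p),T,H\big)=\big(|\T|+o(n^{v_T})\big)p^{e_T}$?
\end{question}

We could not prove the upper bound. The lower-tail estimate allows a union bound over only $e^{O(\Phi)}$ containers. When $T$ is not even, a cover may use both the rarest subgraphs of $T$ and far more plentiful ones, and the latter produce too many containers for this argument.

Two further problems seem natural.
\begin{itemize}[itemsep=4pt]
\item Determine the maximum number of phase transitions for even graphs $T$ other than cliques. Theorem~\ref{thm:cliques} shows that the bound in Corollary~\ref{cor:bounded} can be far from sharp.
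\item Determine which numbers occur as $\pi_i$ for a given $T$. For $T=K_3$ there is at most one intermediate phase, but we do not know whether its value ranges over a finite set as $H$ varies.
\end{itemize}

\end{document}
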